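\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sla}{\slashed}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gh}{G_{1/2}}
\allowdisplaybreaks

\title{The three channels of the process $f_1\bar f_1H+nA\to0$\\
at one loop for any number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We calculate the complete one-loop Standard Model amplitude for a pair of massless fermions $f_1\bar f_1$, a Higgs boson and $n$ photons $A$. The number of photons is arbitrary and all masses in the loops are kept. For any helicities the amplitude is an explicit finite sum of Passarino--Veltman functions. For equal photon helicities all loop spin traces can be done at once. The result is a closed formula with five families of finite integrals, in which the $W$ and top loops attached to the Higgs boson carry the same coefficients for every odd number of photons. The formulae apply to annihilation, to Higgs decay and to Higgs production in $e\gamma$ collisions. At $n=1$ they reproduce the published form factors. Two further analytic checks test terms that are absent at $n=1$.
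\end{abstract}

\section{Introduction}

This article describes the one-loop electroweak amplitude of the process $f_1\bar f_1H+nA\to0$ for arbitrary $n$. The arrow to zero indicates that all momenta are incoming. When the mass of the fermion $f_1\equiv f$ is neglected there is no tree diagram, and the one-loop amplitude is the leading one. It describes three channels:
\begin{itemize}
\item annihilation, $f\bar f\to H+n\gamma$;
\item decay, $H\to f\bar f+n\gamma$;
\item $H$ production, $e\gamma\to eH+(n-1)\gamma$.
\end{itemize}
The case $n=1$ is studied at the LHC and for future lepton colliders. The case $n=2$ is the real-emission part of its ${\cal O}(\alpha)$ correction, and larger $n$ enter at higher orders.

Our starting point is Ref.~\cite{SANC}, which gives the form factors (FF) and helicity amplitudes (HA) for $n=1$ in all three channels. The individual channels were calculated earlier in Refs.~\cite{Barroso,ABDR,Djouadi,Gabrielli}. The decay was revisited in Refs.~\cite{PassHan,KNN,CR} and the annihilation in Ref.~\cite{BIMP}. QCD corrections~\cite{SFJ} and formulae for extended models~\cite{Phan} are also available. All these papers have one photon.

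With more photons, the decay $H\to Z\gamma\gamma$ into an on-shell $Z$ is known~\cite{AR}, and a fixed small $n$ can be treated numerically by automated programs~\cite{Recola}. For equal helicities there are formulae for all $n$ at tree level~\cite{MY} and at one loop in massless QED~\cite{Mahlon}. The Higgs--gluon amplitudes with exact top mass were given for up to five gluons of equal helicity in Ref.~\cite{ES}. We have not found a formula for the present process beyond $n=1$.

We obtain two results. The first is the covariant amplitude (CA) for all $n$ and all helicities, Eqs.~(\ref{CA})--(\ref{AF}), with its explicit reduction~(\ref{red}). The second is the closed formula~(\ref{HA})--(\ref{even}) for equal photon helicities. A single photon always falls under the second result, which therefore contains the massless one-loop amplitude of Ref.~\cite{SANC} as its first case.

Both members of the doublet of $f$ are taken massless on the open fermion line, so $f$ is not a $b$ or $t$ quark. The CKM matrix is set to unity. Closed loops contain all fermions with arbitrary masses. The work is analytic and no numerical results are reported.

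Section~\ref{Amp} gives the CA, the diagrams behind it, the FFs and the HAs. Section~\ref{Comp} contains the comparison with known results.

\section{Amplitudes}\label{Amp}

We consider $\bar f(p_1)f(p_2)H(p_H)\gamma(k_1)\dots\gamma(k_n)\to0$ in the Pauli metric, $p_H^2=-M_H^2$. The calculation uses the Euclidean action, and the physical regions are reached with $m^2\to m^2-i0$. For a set $B$ of photons, $k_B=\sum_{j\in B}k_j$.

The fermion has definite chirality $\lambda$, with $\lambda=\gamma_5=+1$ for left-handed fields. Its doublet partner is $f'$. The couplings are
\[
v_f=I_f^3-2Q_fs_W^2,\qquad a_f=I_f^3,\qquad z_f=\tfrac12(v_f+\lambda a_f),\qquad
g_Z=\frac g{c_W},\qquad Q_W=Q_f-Q_{f'} .
\]
We absorb $e$ and $g_Z$ into the fields $A$ and $Z$, and write $\sigma=gH/(2M_W)$.

\subsection{Covariant amplitude of the process}

The external bosons are represented by $A_\mu=\sum_j\eps_{j\mu}e^{ik_jx}$ and $\sigma=e^{ip_Hx}$. For a particle of charge $q$ and mass $m$ we put $\Pi=-i\partial-qA$ and
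\begin{equation}
G_0=\frac1{\Pi^2+m^2},\qquad \Gh=\frac1{\sla\Pi^2+m^2},\qquad G_1=\frac1{\Pi^2+m^2+2iqF}.
\end{equation}
Here $F_{\mu\nu}$ is the field strength of $A$, regarded as a matrix. A further vector field $V$ enters through the vertices
\begin{equation}
U_0[V]=\{\Pi_\mu,V_\mu\},\qquad U_1[V]_{\mu\nu}=U_0[V]\delta_{\mu\nu}-2i(\partial_\mu V_\nu-\partial_\nu V_\mu).
\end{equation}

Let $\psi$ and $\bar\psi$ be the solutions of the massless Dirac equation in the field $A$ that start from $u(p_2)e^{ip_2x}$ and $\bar v(p_1)e^{ip_1x}$. Their current $J_\mu=i\bar\psi\gamma_\mu\psi$ is conserved. Its Fourier component of momentum $P$ induces three fields,
\begin{equation}\label{ind}
\tilde A=\frac{e^2Q_f}{P^2}J,\qquad
\tilde Z=\frac{g_Z^2z_f}{P^2+M_Z^2}J,\qquad
\tilde Z_{H}=-2\sigma\,\frac{M_Z^2\tilde Z+R\,(R\cdot\tilde Z)}{R^2+M_Z^2},
\end{equation}
where $R=P+p_H$. We also need the combinations
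\[
V_W=\tilde A+c_W^2\tilde Z,\qquad V_\phi=\tilde A+(c_W^2-\tfrac12)\tilde Z,\qquad
\hat V_i=Q_i\sla{\tilde A}+\tfrac12\sla{\tilde Z}(v_i+a_i\gamma_5).
\]

With the momentum delta function removed, the complete one-loop CA is the part linear in each $\eps_j$ of
\begin{equation}\label{CA}
{\cal A}=\frac{e^ng}{2M_W}\big({\cal A}_{\rm open}+{\cal A}_W+{\cal A}_F\big),
\end{equation}
where
\begin{align}
{\cal A}_{\rm open}={}&-2ig_Z^2z_f^2M_Z^2\int_{x,y}\bar\psi(x)\gamma_\mu\sla\Pi_f^{-1}(x,y)\gamma_\mu\psi(y)\,[G_0\sigma G_0]^Z(x,y)\nonumber\\
&-i\delta_{\lambda+}g^2M_W^2\int_{x,y}\bar\psi(x)\gamma_\mu\sla\Pi_{f'}^{-1}(x,y)\gamma_\nu\psi(y)\,[G_1\sigma G_1]^W_{\mu\nu}(x,y),\label{Aopen}\\[1mm]
{\cal A}_W={}&-2M_W^2\Tr\big(U_1[V_W]G_1\sigma G_1\big)
+\Tr\big(U_0[4M_W^2V_W-(2M_W^2+M_H^2)V_\phi]\,G_0\sigma G_0\big)\nonumber\\
&-2M_W^2\Tr\big(G_0\,[\tilde Z\cdot G_1p_H\sigma-\sigma p_H\cdot G_1\tilde Z]\big)\nonumber\\
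&+c_W^2\Tr\big(U_1[\tilde Z_H]G_1\big)-(c_W^2+\tfrac12)\Tr\big(U_0[\tilde Z_H]G_0\big),\label{AW}\\[1mm]
{\cal A}_F={}&\sum_ic_i\Big[m_i^2\Tr\big(\{\hat V_i,\sla\Pi\}\Gh\sigma\Gh\big)
-\tfrac12\Tr\big(\sla{\tilde Z}_H(v_i+a_i\gamma_5)\sla\Pi\,\Gh\big)\Big].\label{AF}
\end{align}
In Eq.~(\ref{Aopen}) the boson propagators have $(q,m)=(0,M_Z)$ and $(Q_W,M_W)$. They have $(1,M_W)$ in Eq.~(\ref{AW}) and $(Q_i,m_i)$ in Eq.~(\ref{AF}), where $c_i$ is the colour factor. Each term is invariant under gauge transformations of $A$, so it satisfies the Ward identity for every photon.

\subsection{Diagrams contributing to the amplitude}

We use the following result of the background field method~\cite{AGS,DWD}. The $S$-matrix is the sum of trees built from the gauge-invariant effective action, and the gauge on the tree lines can be chosen independently of the gauge in the loops. Since the classical action is stationary, the one-loop amplitude is $-\Gamma_1$ evaluated on the classical solution, where $\Gamma_1$ is the one-loop effective action. We take the unitary gauge for the trees and the 't~Hooft--Feynman gauge for the loops. For $n=1$ this method was applied in Ref.~\cite{CR}, and a similar separation of diagrams was obtained in nonlinear gauges in Ref.~\cite{ABDR}.

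We need the term linear in $\sigma$ and in the fermion pair. The current $J$ is a source for the photon and the $Z$, and $\sigma$ enters their equations only through the mass $M_Z^2(1+\sigma)^2$. Solving these equations to first order in $\sigma$ gives Eq.~(\ref{ind}). There is no classical $W$ field. The back-reaction on $\psi$ and $\sigma$ contributes only to amplitudes with two fermion pairs. The terms of $\Gamma_1$ fall into four groups.

\begin{enumerate}
\item \emph{The loop contains the open line.} The line emits and reabsorbs a boson. Scalars do not couple to it, and photon or gluon exchange does not depend on $\sigma$. Exchange of a $Z$ gives $-g_Z^2z_f^2\,\bar\psi\gamma_\mu(i\sla\Pi)^{-1}\gamma_\mu\psi\,G_0$. For a $W$ the coupling is $g^2/2$ and the propagator is $G_1$. The change of the boson propagator is $\delta G=-2m^2G\sigma G$, which yields Eq.~(\ref{Aopen}). Mixing with a Goldstone boson would have to occur twice and is of order $\sigma^2$.

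\item \emph{Closed loops of charged bosons.} Let $w$ and $\phi$ be the charged quantum fields. Put
\[
M=M_W(1+\sigma),\qquad \xi_\mu=(\partial_\mu+\tfrac i2Z_\mu)M,\qquad \bar\xi_\mu=(\partial_\mu-\tfrac i2Z_\mu)M .
\]
The Higgs kinetic term contains $iMw^\dagger\cdot D\phi-iw^\dagger\cdot\bar\xi\phi+{\rm h.c.}$ The gauge-fixing term $|D\cdot w+iM\phi|^2$ cancels the first structure and doubles the second. The quadratic Lagrangian becomes
\begin{equation}
w^\dagger(\Pi_W^2+M^2+2iF_W)w+\phi^\dagger(\Pi_\phi^2+M^2+M_H^2\sigma)\phi
+2i(\phi^\dagger\xi\cdot w-w^\dagger\cdot\bar\xi\phi),
\end{equation}
and there are two complex ghosts with operator $\Pi_W^2+M^2$. The $W$ couples to $A+\tilde A+c_W^2Z$, with field strength $F_W$. The $\phi$ couples to $A+\tilde A+(c_W^2-\frac12)Z$. Here $Z=\tilde Z+\tilde Z_H$.

A diagonal block contributes $\Tr(UG)$ at first order in the induced field. Its variation with $\sigma$ is $-\delta m^2\Tr(UG\sigma G)$, where $\delta m^2=2M_W^2$ for the $W$ and the ghosts and $\delta m^2=2M_W^2+M_H^2$ for $\phi$. The ghosts have weight $-2$. This gives the first and third lines of Eq.~(\ref{AW}). The second line is the part of the mixing term $4\Tr(G_0\,\xi\cdot G_1\bar\xi)$ bilinear in $\sigma$ and $\tilde Z$.

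\item \emph{Closed loops of fermions.} We expand $\Tr\ln[i\sla\Pi-i\hat V_i+m_i(1+\sigma)]$ and use $(i\sla\Pi+m)^{-1}=(m-i\sla\Pi)\Gh$. Keeping the terms with an even number of Dirac matrices gives Eq.~(\ref{AF}). A single gluon attached to such a loop has zero colour trace.

\item \emph{Closed loops of neutral particles.} They carry no photons, so $P=-p_H$. They are proportional to $p_H\cdot J=0$.
\end{enumerate}

This proves Eq.~(\ref{CA}). The tree amplitude vanishes for all values of the parameters, so parameter renormalization, Higgs tadpoles and wave function factors do not enter.

\paragraph{Ultraviolet behaviour.}
Every graph in ${\cal A}_{\rm open}$ converges at large loop momentum, and its Dirac algebra can be done in four dimensions. For the closed loops we work in $d$ dimensions with the 't~Hooft--Veltman $\gamma_5$, which preserves electromagnetic gauge invariance. The pole of each trace is then a local gauge-invariant operator of dimension at most four, linear in an induced field $V$. Up to total derivatives the only candidates are $\sigma\,\partial\cdot V$ and $F_{\mu\nu}\partial_\mu V_\nu$. The first vanishes by current conservation and the second by Maxwell's equations.

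Each trace is therefore finite, and no counterterm contributes. In particular, the $d-4$ extra components of $G_1$ multiply finite scalar traces and can be dropped. The mass-independent anomaly of the $\tilde Z_HAA$ triangle cancels because $\sum_ic_iQ_i^2a_i=0$.

\paragraph{Infrared behaviour.}
For generic external momenta, divergences could come only from massless fermion propagators in the loop, in two kinds of region.
\begin{itemize}
\item Two adjacent momenta $\ell$ and $\ell+k_j$ are collinear to $k_j$, with transverse component $\kappa$. The measure and the two denominators both scale as $\kappa^4$. The numerator $(\sla\ell+\sla k_j)\sla\eps_j\sla\ell$ is ${\cal O}(\kappa)$.
\item One momentum $\ell={\cal O}(\kappa)$ is soft. The measure scales as $\kappa^4$ and the denominators vanish at most as $\kappa^4$. The numerator $\sla\ell$ supplies a factor $\kappa$.
\end{itemize}
Both regions converge. The same counting applies to a massless closed loop written with ordinary Dirac propagators. Thus the amplitude has no fermion mass singularities for any $n$.

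\subsection{One-loop form factors}\label{FF}

The FFs are the loop integrals that multiply the external spinor chains in Eq.~(\ref{CA}). Let a propagator $G_s$ with incoming momentum $\ell$ absorb the photon set $B$. The corresponding term of its geometric series is $q^{|B|}G_s(B;\ell)$, with
\begin{equation}\label{GB}
G_s(B;\ell)=\sum_{(b_1,\dots,b_t)}
\frac{U(b_t;\ell_{t-1})\cdots U(b_1;\ell_0)}{\prod_{a=0}^t(\ell_a^2+m^2)},\qquad
\ell_a=\ell+k_{b_1}+\dots+k_{b_a}.
\end{equation}
The sum runs over ordered partitions of $B$ into blocks of one or two photons, and
\begin{gather*}
U(j;\ell)=2\eps_j\cdot\ell+\Sigma_j,\qquad U(ij;\ell)=-2\eps_i\cdot\eps_j,\\
\Sigma_j=0,\quad \sla k_j\sla\eps_j,\quad 2(k_{j\mu}\eps_{j\nu}-\eps_{j\mu}k_{j\nu})
\qquad\text{for } s=0,\ \tfrac12,\ 1 .
\end{gather*}
For the open line the sums run over all orderings $(j_1,\dots,j_t)$ of $B$:
\begin{align}
\sla\Pi^{-1}&\to q^{t}\sum\sla\ell_t^{-1}\sla\eps_{j_t}\cdots\sla\ell_1^{-1}\sla\eps_{j_1}\sla\ell_0^{-1},\nonumber\\
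\psi&\to Q_f^{t}\sum(\sla p_2+\sla k_B)^{-1}\sla\eps_{j_t}\cdots(\sla p_2+\sla k_{j_1})^{-1}\sla\eps_{j_1}u(p_2),\label{lines}\\
\bar\psi&\to(-Q_f)^{t}\sum\bar v(p_1)\sla\eps_{j_1}(\sla p_1+\sla k_{j_1})^{-1}\cdots\sla\eps_{j_t}(\sla p_1+\sla k_B)^{-1}.\nonumber
\end{align}
An explicit factor $\Pi$ becomes the momentum at that point, or $-q\eps_j$ if it absorbs photon $j$. The photons are distributed among the factors in all ways, and the loop gives $\int d^d\ell/(2\pi)^d$.

Each resulting term has $N\le n+3$ denominators $D_i=(\ell+r_i)^2+m_i^2$. Its numerator ${\cal P}$ is a polynomial of degree at most $N$ in the four physical components of $\ell$. With $\int_\ell=\int d^d\ell/\pi^{d/2}$, Gaussian integration gives
\begin{equation}\label{par}
\int_\ell\frac{{\cal P}(\ell)}{\prod_iD_i}
=\sum_{h\ge0}\frac{\Gamma(N-h-d/2)}{4^h\,h!}\int dx\,
\frac{(\Box^h{\cal P})\big(-\sum_ix_ir_i\big)}{\Delta^{N-h-d/2}} .
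\end{equation}
Here $dx=\delta(1-\sum x_i)\prod dx_i$ and $\Delta=\sum_ix_im_i^2+\sum_{i<j}x_ix_j(r_i-r_j)^2$.

\paragraph{Reduction.}
It is well known that such integrands decompose into terms with at most five denominators~\cite{OPP}. We use a version in which every numerator is explicit. Let $y_0=\ell^2$ in $d$ dimensions, and let $y_1,\dots,y_4$ be linear coordinates of the physical part of $\ell$. Each $D_i$ is an affine function of $y_0,\dots,y_4$.

For a set $T$ of $t\le5$ denominators, solve $D_i=0$, $i\in T$, for $y_0,\dots,y_{t-1}$. A superscript $T$ denotes evaluation on this solution. Define
\begin{equation}
\rho_T=\frac{{\cal P}^T}{\prod_{i\notin T}D_i^T},\qquad
\pi_T=\text{the polynomial part of $\rho_T$ in $y_t$},
\end{equation}
with $\pi_T=\rho_T$ for $t=5$. Then
\begin{equation}\label{red}
\frac{\cal P}{\prod_iD_i}=\sum_{1\le|T|\le5}\frac{\pi_T}{\prod_{i\in T}D_i}.
\end{equation}

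To prove this, take the shifts $r_i$ generic; other configurations follow as limits. Partial fractions in the single variable $y_t$ give
\[
\rho_T=\pi_T+\sum_{i\notin T}\frac{\rho_{T\cup i}}{D_i^T}.
\]
For a set $T'$ of $t+1$ denominators we have
\[
\sum_{i\in T'}\frac{D_i}{D_i^{T'\setminus i}}=1 .
\]
Indeed, at fixed $y_t,\dots,y_4$ these ratios are the barycentric coordinates of the simplex with faces $D_i=0$. Put $R_t=\sum_{|T|=t}\rho_T/\prod_{i\in T}D_i$. The two identities give
\[
R_t=\sum_{|T|=t}\frac{\pi_T}{\prod_{i\in T}D_i}+R_{t+1}.
\]
The left side of Eq.~(\ref{red}) is $R_0$, and $\pi_\emptyset=0$ because ${\cal P}$ does not contain $y_0$. Five iterations complete the proof.

The coefficient of $y_t$ in $D_i^T$ is a constant. Hence $\pi_T$ is a polynomial in all its variables, of degree at most $\deg{\cal P}-N+t\le t$. For every $n$, Eq.~(\ref{red}) thus expresses the FFs through Passarino--Veltman functions~\cite{PV} with $t\le4$ denominators and rank at most $t$, and scalar pentagons. The latter are sums of five boxes up to ${\cal O}(d-4)$~\cite{pent}. Separate terms may have poles at $d=4$, which cancel in the sum.

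\subsection{Helicity amplitudes}

Any HA is obtained by inserting spinors and polarization vectors into Section~\ref{FF}. For equal photon helicities the result is much shorter.

\subsubsection{Equal photon helicities}

Let $E_+$ be the space of spinors with the chirality of $u=u(p_2)=|p_2\rangle$, and let $E_-$ be the opposite one. Up to phases we take
\[
\eps_{j\mu}=\frac{\langle p_2|\gamma_\mu|k_j]}{\sqrt2\,\langle p_2k_j\rangle},
\qquad\text{so that}\qquad \sla\eps_ju=0,\qquad \sla k_j\sla\eps_j=0\ \text{ on } E_+ .
\]
All photons then have helicity of the same sign as the antifermion. The amplitude with all photon helicities reversed follows by CP, which exchanges $p_1$ with $p_2$ and the two kinds of bracket.

For a set $C$ of $r$ photons attached to the loop, define
\begin{equation}\label{J}
P=-p_H-k_C,\qquad J_\mu=i\,\frac{\bar v(p_1)\sla p_2\sla P\gamma_\mu u(p_2)}{2p_1\cdot p_2},\qquad
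\eta_j=-Q_f\frac{\eps_j\cdot p_1}{k_j\cdot p_1}.
\end{equation}
The HA is
\begin{equation}\label{HA}
{\cal H}_n=\frac{e^ng}{32\pi^2M_W}\sum_{C\ne\emptyset}\Big(\prod_{j\notin C}\eta_j\Big){\cal F}_C ,
\end{equation}
with
\begin{align}
{\cal F}_C={}&4g_Z^2z_f^2M_Z^2\,L(M_Z;Q_f,0)+2\delta_{\lambda+}g^2M_W^2\,L(M_W;Q_{f'},Q_W)\nonumber\\
&+\frac{e^2Q_f}{P^2}F^\gamma+\frac{g_Z^2z_f}{P^2+M_Z^2}F^Z .
\end{align}
For odd $r$,
\begin{align}
F^\gamma={}&16M_W^2K_W-(6M_W^2+M_H^2)S_W+4\sum_ic_iQ_i^{r+1}m_i^2(S_i-K_i),\nonumber\\
F^Z={}&4(4c_W^2-1)M_W^2K_W-\big[(6c_W^2-1)M_W^2+(c_W^2-\tfrac12)M_H^2\big]S_W\nonumber\\
&+2\sum_ic_iQ_i^rv_im_i^2(S_i-K_i)
-\frac{M_Z^2}{k_C^2+M_Z^2}\Big[(6c_W^2-1)Y_W-2\sum_ic_iQ_i^rv_iY_i\Big].\label{odd}
\end{align}
For even $r$,
\begin{equation}\label{even}
F^\gamma=0,\qquad F^Z=2\lambda\sum_ic_iQ_i^ra_i\big[m_i^2K_i+(p_H\cdot J)X_i\big].
\end{equation}
The subscript $W$ or $i$ gives the mass in the loop. The five auxiliary functions are
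\begin{align}
X&=\int_\ell G_0(C;\ell),\qquad\qquad Y=\int_\ell J\cdot(2\ell+k_C)\,G_0(C;\ell),\nonumber\\
S&=\sum_{B_1\sqcup B_2=C}\int_\ell 2J\cdot\ell\;G_0(B_2;\ell+k_{B_1}+p_H)\,G_0(B_1;\ell),\nonumber\\
K&=\sum_{B_1\sqcup B_2=C}\int_\ell\big[J\cdot G_1(B_2;\ell+k_{B_1}+p_H)\,p_H\big]\,G_0(B_1;\ell),\label{five}\\
L(m;q',q)&=\sum_{B_0\sqcup B_1\sqcup B_2=C}q'^{\,|B_0|}q^{|B_1|+|B_2|}\int_\ell G_0(B_0;\ell)\big|_{m=0}\nonumber\\
&\qquad\qquad\times J\cdot\big[G_1(B_2;p_2-\ell+k_{B_1}+p_H)\,G_1(B_1;p_2-\ell)\,\ell\,\big],\nonumber
\end{align}
with $0^0=1$. In these functions Eq.~(\ref{GB}) has no two-photon blocks. The vertex is $2\eps_j\cdot\ell$ in $G_0$ and $2(\eps_j\cdot\ell\,\delta_{\mu\nu}+k_{j\mu}\eps_{j\nu})$ in $G_1$.

The function $Y$ vanishes for $r=1$. Every other integral needed has $N\ge3$, is finite, and is given by the first term of Eq.~(\ref{par}) alone:
\begin{equation}\label{par0}
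\int_\ell\frac{\cal P}{\prod_iD_i}=(N-3)!\int dx\,\frac{{\cal P}(-\sum_ix_ir_i)}{\Delta^{N-2}} .
\end{equation}

\subsubsection{Derivation}

The derivation rests on the relations between propagators of different spin in a self-dual field, familiar from instanton physics~\cite{BCCL} and from the tree currents of Ref.~\cite{MY}. Here they have to be carried through the Higgs vertex and the off-shell current.

\paragraph{The null plane.}
The vectors $b$ with $\sla bu=0$ form a two-dimensional plane ${\cal N}$ on which the scalar product vanishes. It contains $p_2$, all $\eps_j$ and, by the Fierz identity, every current $\bar\psi\gamma_\mu u$. Hence $\eps_i\cdot\eps_j=\eps_j\cdot J=0$.

The part $-\eps_{j\mu}k_{j\nu}$ of the spin-one vertex produces a vector in ${\cal N}$. Later vertices keep it in ${\cal N}$, and $J$ annihilates it. This gives the vertices stated after Eq.~(\ref{five}). The numerators depend on $\ell$ only through products $\ell\cdot b$ with $b\in{\cal N}$. Therefore $\Box{\cal P}=0$, which proves Eq.~(\ref{par0}).

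If two such products are chosen as $y_3,y_4$, then $\pi_T=0$ for $|T|\le2$. Only three-, four- and five-point terms remain in Eq.~(\ref{red}). In $L$ the two denominators next to $u(p_2)$ have shifts differing by $p_2\in{\cal N}$. A triple containing both is omitted, since its $\pi_T$ is proportional to the power $N-3\ge1$ of a vanishing determinant.

\paragraph{The external line.}
Since $\sla\eps_ju=0$, we have $\psi=ue^{ip_2x}$. For $\bar\psi$ we recover the known equal-helicity current as follows. Put $\varphi=\exp(ip_1x+\sum_j\eta_je^{ik_jx})$. Then
\[
(-i\partial+Q_fA)\varphi=\Big(p_1+\sum_jb_je^{ik_jx}\Big)\varphi,\qquad b_j=Q_f\eps_j+\eta_jk_j .
\]
Up to the factor $Q_f$, the $b_j$ are polarization vectors of one helicity with reference momentum $p_1$. Thus $b_j\cdot p_1=b_j\cdot k_j=b_i\cdot b_j=0$, and $(-i\partial+Q_fA)^2\varphi=0$.

The row spinor $\bar\chi=\bar v\sla p_2/(2p_1\cdot p_2)$ acts on $E_+$, where the Pauli term is absent. It obeys $\bar\chi\sla\eps_j=0$ and $\bar\chi\sla p_1=\bar v$. Hence $\bar\psi=\bar\chi(-i\sla\partial)\varphi$. This gives the current~(\ref{J}) and the product of the $\eta_j$ in Eq.~(\ref{HA}). The term $C=\emptyset$ is proportional to $J\cdot p_H=-J\cdot P=0$.

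\paragraph{The open line.}
For any vector $b$ we have
\[
[\sla k_j\sla\eps_j,\sla b]=2(\eps_j\cdot b)\sla k_j-2(k_j\cdot b)\sla\eps_j ,
\]
and $\sla b\,\sla k_j\sla\eps_j$ vanishes on $E_+$. Applying this to each vertex gives
\begin{equation}\label{spin}
\gamma_\mu(G_1b)_\mu=\Gh\sla b\quad\text{on }E_+,\qquad\qquad \Gh=G_0\quad\text{on }E_+ .
\end{equation}
In other words, in the vector representation $E_+\otimes E_-$ the photons act on the second factor only.

Put ${\cal X}=\Gh\sigma\Gh$. By Eq.~(\ref{spin}), the $W$ term of Eq.~(\ref{Aopen}) contains the chain $-i\bar\psi{\cal X}\gamma_\nu\sla\Pi^{-1}\gamma_\nu u$. The contraction over $\nu$ reverses the string in Eq.~(\ref{lines}):
\[
\gamma_\nu\,\sla\ell_t\sla\eps_{j_t}\cdots\sla\eps_{j_1}\sla\ell_0\,\gamma_\nu u
=-2\,\sla\ell_0\sla\eps_{j_1}\cdots\sla\eps_{j_t}\sla\ell_tu
=-2\,\sla\ell_0u\prod_{a=1}^t2\eps_{j_a}\cdot\ell_a .
\]
The product builds the massless $G_0(B_0;\ell)$. Using Eq.~(\ref{spin}) again, the remaining factor is $2J\cdot(G_1\sigma G_1\ell)$. The result is $2L$. The $Z$ term is the case $q=0$.

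\paragraph{Closed loops with the Higgs boson.}
Let $\Tr_\pm$ be the trace over $E_\pm$. For a conserved $V$ write
\[
S=\Tr(U_0[V]G_0\sigma G_0),\qquad K=\Tr(G_0\,V\cdot G_1p_H\sigma),\qquad
\bar K=\Tr(G_0\,\sigma p_H\cdot G_1V).
\]
For $V=J$ and unit charge, the first two are the functions~(\ref{five}) divided by $16\pi^2$. Transposition reverses the charge. It shows that $S$ vanishes for even $r$ and that $\bar K=(-1)^rK$.

The operator $\sla\Pi$ commutes with $\Gh$ and exchanges $E_+$ with $E_-$, while $[\sla\Pi,\sigma]=\sla p_H\sigma$. These facts also hold in the regularized traces. There the explicit $\sla\Pi$ is four-dimensional, and the extra components of $\ell$ only shift $m^2$. Moving $\sla\Pi$ around the trace and using Eq.~(\ref{spin}), we find
\begin{align}
\Tr_+(\sla V\sla\Pi{\cal X})&=\Tr_+(\sla\Pi\sla V{\cal X})=S,\nonumber\\
\Tr_-(\sla V\sla\Pi{\cal X})&=\Tr_+(\sla\Pi\sla VG_0\sigma G_0)+\Tr_+(\sigma\sla p_H\Gh\sla VG_0)=S+2\bar K,\label{tr}\\
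\Tr_-(\sla\Pi\sla V{\cal X})&=\Tr_+(\sla V\sla\Pi G_0\sigma G_0)-\Tr_+(\sla V\Gh\sigma\sla p_HG_0)=S-2K.\nonumber
\end{align}

In the spin-one trace, the part of the Pauli term of $V$ that acts on $E_+$ is traceless and drops out. The factor $E_+$ then gives a factor of two:
\[
\Tr(U_1[V]G_1\sigma G_1)=2\Tr_-(\{\sla\Pi,\sla V\}{\cal X})=4S+4(\bar K-K).
\]
The first two lines of Eq.~(\ref{AW}) therefore vanish for even $r$. For odd $r$ they equal
\[
-4M_W^2S[V_W]+16M_W^2K[V_W]-(2M_W^2+M_H^2)S[V_\phi]-4M_W^2K[\tilde Z].
\]

Let a fermion couple to $V$ with strengths $g_\pm$ on $E_\pm$. For the photon $g_\pm=Q_i$, and for the $Z$ we have $g_\pm=(v_i\pm\lambda a_i)/2$. By Eq.~(\ref{tr}), the first trace in Eq.~(\ref{AF}) is
\[
2(g_++g_-)S+2g_+\bar K-2g_-K .
\]
This is $2(g_++g_-)(S-K)$ for odd $r$ and $2(g_+-g_-)K$ for even $r$. We have obtained all terms with $S$ and $K$ in Eqs.~(\ref{odd}) and~(\ref{even}).

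\paragraph{Closed loops without the Higgs boson.}
Now $V=\tilde Z_H$ has momentum $R=-k_C$ and is not conserved. Put $Y[V]=\Tr(U_0[V]G_0)$ and $X'=\Tr\big((R\cdot V)G_0\big)$. The first occurs only for odd $r$ and the second only for even $r$. The same steps give
\[
\Tr_\mp(\sla V\sla\Pi\Gh)=Y[V]\pm X',\qquad \Tr(U_1[V]G_1)=4Y[V].
\]
The last line of Eq.~(\ref{AW}) becomes $(3c_W^2-\frac12)Y[V]$. The last term of Eq.~(\ref{AF}) becomes $-v_iY[V]-\lambda a_iX'$.

By gauge invariance the part of $\tilde Z_H$ proportional to $R$ does not contribute to $Y[V]$. Equation~(\ref{ind}) also gives $R\cdot\tilde Z_H=-2\sigma\,p_H\cdot\tilde Z$. These substitutions produce the terms with $Y$ and $X$, and complete the derivation of Eq.~(\ref{HA}).

\subsubsection{The three channels}

No channel was singled out above. The physical amplitudes follow from these substitutions, with $\eps_j\to\eps_j^*$ for outgoing photons:
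\begin{center}
\begin{tabular}{|l|l|l|}
\hline
channel & momenta that change sign & spinor chain\\
\hline
$f\bar f\to H+n\gamma$ & $p_H,\ k_1,\dots,k_n$ & $\bar v(p_1)\cdots u(p_2)$\\
$H\to f\bar f+n\gamma$ & $p_1,\ p_2,\ k_1,\dots,k_n$ & $\bar u(p_1)\cdots v(p_2)$\\
$e\gamma\to eH+(n-1)\gamma$ & $p_1,\ p_H,\ k_2,\dots,k_n$ & $\bar u(p_1)\cdots u(p_2)$\\
\hline
\end{tabular}
\end{center}
Equality of helicities refers to the all-incoming convention. The formulae are analytic in the masses, so widths can be included through complex masses with $c_W=M_W/M_Z$. They do not cover the regions where $P^2$ or an invariant mass on an external fermion leg is of order $m_f^2$. The Born amplitude proportional to $m_f$ flips chirality and does not interfere with Eq.~(\ref{CA}) for massless kinematics.

\section{Analytic results and comparison}\label{Comp}

\subsection{One photon}

Let $Q^2=(p_1+p_2)^2$, $T^2=(p_2+k)^2$, $U^2=(p_1+k)^2$ and $\omega=(J\cdot k)(\eps\cdot p_1)$, where now $J_\mu=i\bar v\gamma_\mu u$. In our gauge the massless CA of Ref.~\cite{SANC} reduces to $\omega(F_{v3}+\lambda F_{a3})$. We compare after removing the common factor $g^4/16\pi^2$.

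Equation~(\ref{par0}) gives $S=-8\omega I$ and $K=-2\omega C_0$, where
\[
C_0=\int\frac{dx}{\Delta},\qquad I=\int dx\,\frac{x_1x_2}{\Delta},\qquad
\Delta=m^2+x_2(1-x_2)Q^2-x_1x_2\delta ,
\]
and $\delta=Q^2+M_H^2$. Expressing $x_1x_2$ through $\Delta$ and integrating over $x_1$, we get
\begin{equation}\label{I}
I=\frac{m^2C_0-\frac12}{\delta}+\frac{Q^2}{2\delta^2}\big[B_0(-M_H^2;m,m)-B_0(Q^2;m,m)\big].
\end{equation}
Hence $S_i-K_i=4\omega F_{4i}$, with the function $F_{4i}$ of Ref.~\cite{SANC}, and the fermion loops give exactly $F_{v34}+\lambda F_{a34}$ of that paper. The $W$ loops give $Q_fF_{q3}+(v_f+\lambda a_f)F_{va3}$, with
\begin{align*}
F_{q3}&=\frac{4s_W^3}{M_WQ^2}\big[(6M_W^2+M_H^2)I-4M_W^2C_0\big],\\
F_{va3}&=\frac{2s_W\Big\{\big[(6c_W^2-1)M_W^2+(c_W^2-\frac12)M_H^2\big]I-(4c_W^2-1)M_W^2C_0\Big\}}
{c_W^2M_W(Q^2+M_Z^2)} .
\end{align*}
After inserting Eq.~(\ref{I}), the coefficients of $C_0$ and of the $B_0$ difference and the rational terms coincide with those of Ref.~\cite{SANC}.

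For the open line we obtain
\begin{equation}
\frac{L(m;q',q)}{2\omega}=q'\int dx\,\frac{x_3(x_1+x_3)}{\Delta_1^2}
-q\int dx\left[\frac{x_3(1-x_2)}{\Delta_2^2}+\frac{x_3+x_2x_3+x_2^2}{\Delta_3^2}\right],
\end{equation}
where
\begin{align*}
\Delta_1&=(x_2+x_3)m^2+x_0x_3U^2+x_1x_2T^2-x_2x_3M_H^2,\\
\Delta_2&=(1-x_0)m^2+x_0x_2T^2+x_1x_3Q^2-x_2x_3M_H^2,\\
\Delta_3&=(1-x_0)m^2+x_0x_2U^2+x_1x_3Q^2-x_1x_2M_H^2 .
\end{align*}
In the notation of Ref.~\cite{KNN} the three integrals are
\[
D_{23}+D_{33},\qquad -(D_3+D_{23}),\qquad D_0+D_1+D_3-D_{12}-D_{23}.
\]
For charged leptons these are the $Z$ and $W$ box terms in Eqs.~(A1) and~(A2) of that paper.

\subsection{Two photons in a closed loop}

Equation~(\ref{even}) first contributes at $n=2$. Put $\omega_2=(\eps_1\cdot k_2)(\eps_2\cdot k_1)$ and $C_0=\int dx/(m^2+x_0x_2k_C^2)$. Equation~(\ref{par0}) gives
\begin{equation}\label{X2}
X=-\frac{4\omega_2}{k_C^2}\,(1-2m^2C_0).
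\end{equation}
This is the axial triangle known from $gg\to ZH$~\cite{Kniehl} and $H\to Z\gamma\gamma$~\cite{AR}. Its mass-independent part cancels within each generation.

The relative sign and size of the two terms in Eq.~(\ref{even}) can be tested at high energy. For a longitudinal $Z$ we replace $J$ by $P$. With $\tau=e^{iPx}$ and $\sla P\tau=[\sla\Pi,\tau]$, the steps that led to Eq.~(\ref{tr}) give
\begin{align*}
2K\big|_{J\to P}={}&2\Tr(\tau\sigma G_0)-\Tr_-(\tau\sigma\Gh)\\
&+m^2\Tr_-(\tau{\cal X})-(2m^2+P^2-M_H^2)\Tr(\tau G_0\sigma G_0).
\end{align*}
Only the term with two Pauli vertices survives in the first line. It equals $-8\omega_2C_0$ in the normalization of Eq.~(\ref{five}). The second line carries an extra factor $m^2$, $P^2$ or $M_H^2$.

At high energy $p_H\cdot P\simeq k_C^2/2$. The term $-4\omega_2m^2C_0$ from $m^2K$ then cancels the term $+4\omega_2m^2C_0$ from Eq.~(\ref{X2}). This is the expected cancellation between the box and the triangle.

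\subsection{Soft Higgs limit for any number of photons}

Let $p_H\to0$ and $M_H\to0$. Then $K=0$, $S=-\partial Y/\partial m^2$ and $k_C^2=P^2$, and the terms with even $r$ vanish. For odd $r$, the closed-loop part of ${\cal F}_C$ becomes
\begin{align*}
\sum_mm\frac{\partial}{\partial m}\bigg\{&\frac{e^2Q_f}{P^2}\Big[3Y_W-2\sum_ic_iQ_i^{r+1}Y_i\Big]\\
&+\frac{g_Z^2z_f}{P^2+M_Z^2}\Big[(3c_W^2-\tfrac12)Y_W-\sum_ic_iQ_i^rv_iY_i\Big]\bigg\},
\end{align*}
where the outer sum runs over $M_W$, $M_Z$ and all $m_i$. This is the form required by the Higgs low-energy theorem~\cite{KS}. It relates the coefficients of $S$ and $Y$ in Eq.~(\ref{odd}), which came from different traces, and it holds for every $n$.

\end{document}
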